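\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PL}{\mathcal P}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Elementary equivalence of piecewise affine groups]
{Elementary equivalence\\ of finitely generated groups of piecewise affine\\
homeomorphisms of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
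Let $H$ be any finitely generated subgroup of Thompson's group $F$, or more generally any finitely generated group of increasing piecewise affine homeomorphisms of a compact interval with arithmetical word problem. A finitely generated group $G$ is shown to be elementarily equivalent to $H$ if and only if $G\times\Z\cong H\times\Z$. A single sentence characterizes $H$ among finitely generated groups if and only if the center of $H$ is trivial. The groups $H$ that are bi-interpretable with the Arithmetic are also determined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tuna Alt\i nel and Alexey Muranov \cite{AM}, extending a theorem of Valery Bardakov and Vladimir Tolstykh \cite{BT}, interpreted the Arithmetic in Richard Thompson's group $F$ and in a large family of related groups of piecewise affine maps. They asked whether $F$ is bi-interpretable with the Arithmetic, since this would imply that first-order logic distinguishes $F$ from all other finitely generated groups. Cl\'ement Lasserre \cite{Las} answered affirmatively. In this paper we settle both matters, bi-interpretability and first-order classification, for \emph{all} finitely generated subgroups of $F$ and for a much larger class of groups.

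Earlier results treat groups at two extremes. Thomas Koberda and Javier de la Nuez Gonz\'alez \cite{KN} extended Lasserre's theorem to a class of \emph{locally approximating} groups of homeomorphisms. These have so many elements of small support that the action can be reconstructed inside the group. At the other extreme, Anatole Kh\'elif \cite{Kh} proved that $\Z\wr\Z$ is bi-interpretable with the Arithmetic, and Olga Kharlampovich, Alexei Miasnikov, and Denis Osin \cite{KMO} did so for $\Z^n\wr\Z^m$. A general subgroup of $F$ is of neither kind. Among these subgroups are iterated wreath products, the transfinite hierarchy of elementary amenable groups of Collin Bleak, Matthew Brin, and Justin Moore \cite{BBM}, and all subdirect products of finitely many of these. Such a group need not have elements of small support or a dense orbit, and its action is not determined by its algebraic structure.

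Let $\PL$ be the group of all increasing piecewise affine homeomorphisms of $[0,1]$ with finitely many breakpoints. The slopes and the breakpoints may be any real numbers. In the notation of \cite{AM} this is $\mathcal F(1,\mathbb R^*_+,\mathbb R)$, and every group $\mathcal F(r,\Lambda,A)$ embeds in it. \emph{Throughout the paper, $H$ is a nontrivial finitely generated subgroup of $\PL$.} We view the word problem of a finitely generated group as a set of integers, and call it \emph{arithmetical} if it is definable in the ring $\Z$. A solvable word problem is arithmetical, so this condition holds whenever the generators have algebraic coefficients, and in particular for subgroups of $F$.

\begin{TheoremA}
If the center of $H$ is trivial, then $H$ has finite index in a product $Q_1\times\dots\times Q_p$ of infinite quotients of $H$, and $H$ is bi-interpretable with the disjoint union of the structures $(\Z,+,\times,\Pi_i)$, $i=1,\dots,p$, where $\Pi_i$ is the word problem of $Q_i$.
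\end{TheoremA}

Following Andr\'e Nies \cite{Nies}, a finitely generated group is called \emph{quasi-finitely axiomatizable} if, up to isomorphism, it is the only finitely generated model of some sentence. It is \emph{prime} if it embeds elementarily in every model of its theory.

\begin{TheoremB}
If the word problem of $H$ is arithmetical, then the following are equivalent:
\begin{enumerate}
\item the center of $H$ is trivial;
\item $H$ is quasi-finitely axiomatizable;
\item $H$ is prime.
\end{enumerate}
\end{TheoremB}

\begin{TheoremC}
If the word problem of $H$ is arithmetical, then for every finitely generated group $G$,
$$G\equiv H\quad\Longleftrightarrow\quad G\times\Z\cong H\times\Z .$$
Up to isomorphism there are finitely many such groups $G$.
\end{TheoremC}

\begin{TheoremD}
The group $H$ is bi-interpretable with the Arithmetic if and only if its word problem is arithmetical, its center is trivial, and none of its subgroups of finite index is a direct product of two nontrivial groups.
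\end{TheoremD}

In particular, a finitely generated group that is elementarily equivalent to a finitely generated subgroup of $F$ itself embeds in $F$. The conclusion of Theorem C is the one obtained by Francis Oger \cite{O91} for finitely generated nilpotent groups. The implication from right to left holds for all groups, and is due to him \cite{O83}. The necessity of (1) in Theorem B goes back to Oger and Gabriel Sabbagh \cite{OS}.

Theorem A is proved in Section \ref{s:biint}, and Theorems B, C, and D in Section \ref{s:elem}. In the Appendix we show that Theorem C is sharp in two respects. The factor $\Z$ cannot be removed, even for subgroups of $F$, and the hypothesis on the word problem cannot be dropped.

The main idea is to store finite sequences in single elements of $H$ without reconstructing the interval. If $t$ moves a set $U$ off itself, then elements $u_0,u_1,\dots$ supported in $U$ can be stored in the product of their conjugates by $t^0,t^1,\dots$. To read them back one needs to define the powers of $t$, and we arrange that the centralizer of $t$ does this. As in \cite{AM}, the argument rests on the description of centralizers in $\PL$ by Brin and Craig Squier \cite{BS}. It controls $H$ except for some quotients resembling $\Z\wr\Z$, which are treated by commutative algebra. One obtains several copies of the Arithmetic, and these can be definably identified unless $H$ virtually splits as a direct product.

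\section{Generalities}

\subsection{Piecewise affine homeomorphisms}

Maps act on the right, $x^y=y^{-1}xy$, and $[x,y]=x^{-1}y^{-1}xy$. The \emph{support} $\supp(x)$ is the set of points moved by $x$. For $x\in\PL$ it has finitely many components, the \emph{orbitals} of $x$. We say that $x$ is a \emph{part} of $y$ if $y$ agrees with $x$ on $\supp(x)$. In that case every orbital of $x$ is an orbital of $y$.

\begin{lemma}\label{l:basic}
Let $x,z\in\PL$.
\begin{enumerate}
\item If $z$ commutes with $x$, then $z$ fixes the endpoints of every orbital of $x$, and commutes with every part of $x$.
\item If $z^n$ commutes with $x$ for some $n\ne0$, then so does $z$.
\item If $O$ is an orbital of $x$, then the restrictions to $O$ of the elements commuting with $x$ form an infinite cyclic group, which acts freely on $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $z$ permutes the finitely many orbitals and preserves their order. Statement (2) holds because $\PL$ is bi-ordered by the leftmost slope different from $1$, so that roots are unique. The group in (3) is cyclic by \cite{BS}; see also \cite[Lemma 4.2]{AM}. Each of its nontrivial elements has a power equal to a nonzero power of $x|_O$, and so has no fixed point.
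\end{proof}

For $\alpha\in(0,1)$, let $j_x(\alpha)$ be the logarithm of the ratio of the right slope $(\alpha)x'^{+}$ to the left slope $(\alpha)x'^{-}$. Then $\|x\|=\sum_\alpha|j_x(\alpha)|$ is finite, and
\begin{equation}\label{e:chain}
j_{xy}(\alpha)=j_x(\alpha)+j_y((\alpha)x).
\end{equation}

\subsection{The group under consideration}

Fix generators $s_1,\dots,s_d$ of $H$, and put $W=[H,H]$. Let $I_1,\dots,I_m$ be the components of $\bigcup_a\supp(s_a)$, and let $H_i$ and $W_i$ be the restrictions of $H$ and $W$ to $I_i$. Every $H$-orbit in $I_i$ accumulates at both ends of $I_i$. For $x\in H$, let $\sigma(x)$ be the set of indices $i$ such that $x|_{I_i}$ is nontrivial.

\begin{definition}
A \emph{box} is a set $U=U_1\cup\dots\cup U_m$, where each $U_i\subset I_i$ is a nonempty compact interval. An element $t\in H$ \emph{displaces} $U$ if $Ut\cap U=\varnothing$.
\end{definition}

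If $t$ displaces $U$, then the boxes $Ut^n$, $n\in\Z$, are pairwise disjoint, and each $U_i$ lies in one orbital of $t$. The elements of $W$ have slope $1$ at the ends of each $I_i$, so every finite subset of $W$ is supported in some box.

\begin{lemma}\label{l:center}
If $W_i\neq1$, then $H_i$ has trivial center. The center $Z(H)$ consists of the elements that are trivial on all such $I_i$. Consequently $Z(H)\cap W=1$, and $H/Z(H)$ is isomorphic to a subgroup of $\PL$ with trivial center. For every $z\in Z(H)\setminus\{1\}$ there is a homomorphism $\chi\colon H\to\Z$ with $\chi(z)\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:basic}(1), a nontrivial central element of $H_i$ has $I_i$ as its only orbital. Then $H_i\cong\Z$ by Lemma \ref{l:basic}(3). This proves the first and the last assertions. An element of $H$ is central exactly when its restriction to each $I_i$ is central in $H_i$, which gives the second. Hence $H/Z(H)$ is the restriction of $H$ to the union of those $I_i$ for which $W_i\ne1$.
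\end{proof}

\subsection{Theories and models}

We refer to \cite{Hod} for model theory and to \cite[Section 2.3]{AM} for bi-interpretations. Parameters are allowed unless we say otherwise, and quotients of definable sets by definable equivalence relations are treated as definable sets. We use the ring $\Z$ in place of the Arithmetic $(\mathbb N,+,\times)$, with which it is bi-interpretable. A disjoint union of structures is regarded as a many-sorted structure with no relations between the sorts.

A \emph{copy of $\Z$} in $H$ is a ring definable in $H$ and isomorphic to $\Z$. All computable functions and relations are definable on such a copy. The unique isomorphism between two copies, however, need not be definable.

Fix a computable numbering by integers of the words in $s_1^{\pm1},\dots,s_d^{\pm1}$, and identify a word with its number.

\begin{definition}
A definable normal subgroup $K$ of $H$ is \emph{enumerated} by a copy $N$ of $\Z$ if the map $N\to H/K$ that sends a word to its value is definable.
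\end{definition}

In this case the word problem of $H/K$ is a definable subset of $N$, and the word length $H/K\to N$ is a definable function. If $K$ and $K'$ are enumerated by the same copy, then so is $K\cap K'$.

\section{Three lemmas}

In this section we find elements that displace a given box and have a small centralizer.

\begin{lemma}\label{l:displace}
For every box $U$ and every $h\in H$ there is $t\in H$ such that both $t$ and $ht$ displace $U$.
\end{lemma}

\begin{proof}
If $t$ displaces a box containing $U\cup Uh$, then $t$ and $ht$ displace $U$. So it suffices to show, by induction on $j$, that for every box $U$ some $t$ satisfies $U_it\cap U_i=\varnothing$ for all $i\le j$.

Choose $b\in H$ with $U_jb\cap U_j=\varnothing$, and a box $U'\supset U\cup Ub$. By induction, choose $a\in H$ with $U'_ia\cap U'_i=\varnothing$ for $i<j$. The intervals $U_ja$ and $U_jba$ are disjoint, and so are $U_j$ and $U_jb$. Two disjoint intervals cannot both meet each of two other disjoint intervals. Hence $U_jb^\varepsilon a\cap U_jb^\delta=\varnothing$ for some $\varepsilon,\delta\in\{0,1\}$. Take $t=b^\varepsilon ab^{-\delta}$.
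\end{proof}

\begin{lemma}\label{l:roots}
Suppose that $W_i\ne1$. Every box is contained in a box $U$ with the following property. If $t_0$ displaces $U$, then there is $t\in Wt_0$ that displaces $U$ and is such that every element of $C_H(t)$ agrees on $U_i$ with a power of $t$.
\end{lemma}

\begin{proof}
Choose $y\in W$ nontrivial on $I_i$. By Lemma \ref{l:displace}, it has a conjugate $y'$ such that $y$ and $y'$ are supported in disjoint boxes. Let $U$ contain these two boxes and the given one. For a large integer $M$ put
$$w=y^M(y')^{M^2},\qquad t=wt_0 .$$
Since $Uw=U$, the element $t$ displaces $U$. Let $O$ be its orbital containing $U_i$. For a $\langle t\rangle$-orbit $\omega\subset O$, put $J(\omega)=\sum_{\alpha\in\omega}j_t(\alpha)$. If $z\in C_H(t)$, then summing the equality $j_{tz}=j_{zt}$ over $\omega$ and using \eqref{e:chain} gives $J(\omega z)=J(\omega)$.

Let $E$ be the set of breakpoints of $y$ in $I_i$ that are fixed by $y$. It is finite, and it contains the infimum of $\supp(y)\cap I_i$. Define $E'$ in the same way for $y'$. By \eqref{e:chain}, $j_{y^M}(\alpha)=Mj_y(\alpha)$ if $y$ fixes $\alpha$, and $|j_{y^M}(\alpha)|\le\|y\|$ otherwise. The same applies to $y'$. An orbit $\omega$ meets $U$ at most once, and $J(\omega)$ differs from $\sum_{\alpha\in\omega}j_w(\alpha)$ by at most $\|t_0\|$. So, up to an error bounded independently of $M$ and $\omega$, the number $J(\omega)$ equals $Mj_y(\alpha)$ if $\omega$ contains a point $\alpha\in E$, equals $M^2j_{y'}(\alpha)$ if it contains a point $\alpha\in E'$, and equals $0$ otherwise.

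Thus, if $M$ is large enough, every $z\in C_H(t)$ preserves each of the sets $\bigcup_nEt^n$ and $\bigcup_nE't^n$. The finite blocks $Et^n$ and $E't^n$ alternate along $O$. Hence $Ez=Et^n$ for some $n$. Then $zt^{-n}$ fixes $\min E$, and is trivial on $O$ by Lemma \ref{l:basic}(3).
\end{proof}

An element of $C_H(t)$ may act as different powers of $t$ on different intervals $U_i$. The last lemma gets around this.

\begin{definition}
An element $k\in W\setminus\{1\}$ is \emph{coherent} if the following holds whenever $t$ displaces a box $U\supset\supp(k)$: every element of $C_H(t)$ that is trivial on $U_i$ for some $i\in\sigma(k)$ is trivial on $U_i$ for all $i\in\sigma(k)$.
\end{definition}

\begin{lemma}\label{l:coherent}
For every $x\in W$ and $\ell\in\sigma(x)$ there is a coherent element $k$ such that $x|_{I_\ell}$ is a part of $k|_{I_\ell}$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma(x)|$. If $x$ is coherent, take $k=x$. Otherwise let $U$, $t$, and $z\in C_H(t)$ witness that it is not. By Lemma \ref{l:basic}(3), after replacing $z$ by a positive power, we may assume that $z$ agrees on each $U_i$ with a power $t^{n_i}$. The integers $n_i$, $i\in\sigma(x)$, are not all equal, so $n_r\ne n_\ell$ for some $r\in\sigma(x)$. Multiplying $z$ by $t^{-n_r}$, we may assume that $n_r=0\ne n_\ell$.

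Put $x'=x(x^{-1})^z\in W$. Then $\sigma(x')\subset\sigma(x)\setminus\{r\}$. On $I_\ell$ the two factors are supported in the disjoint intervals $U_\ell$ and $U_\ell t^{n_\ell}$, so $x|_{I_\ell}$ is a part of $x'|_{I_\ell}$. Apply the induction hypothesis to $x'$.
\end{proof}

\section{Definable sequences of conjugates}

In this section we prove the following proposition, in which $k^H$ denotes the conjugacy class of $k$.

\begin{proposition}\label{p:class}
If $k$ is coherent and not central in $W$, then $C_H(k^H)$ is enumerated by a copy of $\Z$.
\end{proposition}

Fix such a $k$, and fix $y\in W$ with $[k,y]\ne1$. Let $U$ be a box containing the supports of $k$ and $y$. We say that $t$ is \emph{tight on $U$} if $t$ displaces $U$ and every $z\in C_H(t)$ agrees on $\bigcup_{i\in\sigma(k)}U_i$ with a single power $t^{n_t(z)}$. Then $z$ also agrees with this power on all translates of that set by powers of $t$. So $n_t\colon C_H(t)\to\Z$ is a surjective homomorphism.

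\begin{lemma}\label{l:tight}
Let $h\in H$. Every box is contained in a box $U$ for which there are elements $t$ and $g\in Wht$, both tight on $U$.
\end{lemma}

\begin{proof}
Pick $i\in\sigma(k)$, and let $U$ be a box as in Lemma \ref{l:roots} that contains the given box and the supports of $k$ and $y$. Choose $t_0$ such that $t_0$ and $ht_0$ displace $U$. Lemma \ref{l:roots} gives $t\in Wt_0$ and $g\in Wht_0$. If $z\in C_H(t)$, then $zt^{-n}$ is trivial on $U_i$ for some $n$. By coherence it is trivial on $U_j$ for all $j\in\sigma(k)$. The same argument applies to $g$.
\end{proof}

Let $t$ be tight on $U$. Let $u_n\in W$, $n\in\Z$, be supported in $U$ and almost all trivial, and put $u=\prod_nu_n^{t^n}$. Then for every $x\in k^H$ supported in $U$ and every $z\in C_H(t)$ with $n_t(z)=n$,
\begin{equation}\label{e:read}
x^z=x^{t^n}\qquad\text{and}\qquad x^{zuz^{-1}}=x^{u_n}.
\end{equation}
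The first equality holds because $\sigma(x)=\sigma(k)$. It also applies to $x^{u_n}$, so $x^{zu}=(x^{u_n})^{t^n}=(x^{u_n})^z$, which is the second.

By Lemma \ref{l:basic}(2), the elements $a_n=k^{y^n}$, $n\in\Z$, are distinct. Let $N$ be the set of these elements, with the ring structure for which $n\mapsto a_n$ is an isomorphism.

\begin{lemma}\label{l:ring}
The ring $N$ is definable. There is one formula which, for every $t$ that is tight on some box, defines with the parameter $t$ the map $C_H(t)\to N$, $z\mapsto a_{n_t(z)}$.
\end{lemma}

\begin{proof}
Let $t$ be tight on $U$. The formulae below involve $t$ only as a parameter. The kernel of $n_t$ is $C_H(t)\cap C_H(k)$, so the quotient of $C_H(t)$ by this kernel is a definable copy of $(\Z,+,1)$. By \eqref{e:read}, its subsets
$$D_u=\{\,n\mid [k^{t^n},u]\ne1\,\},\qquad u\in H,$$
are uniformly definable. Every finite set $D\subset\Z$ is among them: take $u=\prod_{n\in D}y^{t^n}$.

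We claim that $D_u\sd(D_u+1)$ is finite for every $u\in H$. As $n\to+\infty$, each interval $U_it^n$ converges from one side to a point. On a small open interval adjacent to that point on that side, $u$ either is the identity or has no fixed points. If the first case occurs for all $i\in\sigma(k)$, then no large $n$ belongs to $D_u$. Otherwise all large $n$ do, by Lemma \ref{l:basic}(1). The same holds as $n\to-\infty$, and the claim follows.

Every finite set is contained in $D\sd(D+1)$ for a suitable finite set $D$ of even numbers. Hence $D_u$ is finite if and only if $D_u\subset D_v\sd(D_v+1)$ for some $v\in H$. We can therefore quantify over the finite subsets of $\Z$. A nonzero integer $r$ divides $n$ if and only if
$$D\sd(D+r)=\{0\}\sd\{n\}\quad\text{for some finite }D.$$
Indeed, the left side meets each residue class modulo $r$ in an even number of points, and if $r$ divides $n$ one takes for $D$ an arithmetic progression. Multiplication in $\Z$ is definable from addition, divisibility, and $1$ \cite[\S5a]{Rob}. So our copy of $\Z$ is a definable ring, and its order is definable too.

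For $n\ge0$, the equality $x=a_n$ holds if and only if there is $u\in H$ such that:
\begin{enumerate}
\item for $0\le i\le n$, the element $k^{zuz^{-1}}$ has the same value $x_i$ for all $z\in C_H(t)$ with $n_t(z)=i$;
\item $x_0=k$, $x_{i+1}=x_i^y$ for $0\le i<n$, and $x_n=x$.
\end{enumerate}
These conditions are sufficient by induction on $i$. They are necessary by \eqref{e:read}, with $u=\prod_{i=0}^n(y^i)^{t^i}$. Negative $n$ are treated in the same way. This defines the map $n\mapsto a_n$ uniformly in $t$. Fixing one tight $t$, we transport the ring structure to $N$.
\end{proof}

From now on we identify $N$ with $\Z$.

\begin{lemma}\label{l:seq}
There is a formula $\phi(i,x,\bar q)$ with the following property. For every finite sequence $x_0,\dots,x_L$ in $k^H$ there is a tuple $\bar q$ such that, for $0\le i\le L$, the only element $x$ satisfying $\phi(i,x,\bar q)$ is $x_i$.
\end{lemma}

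\begin{proof}
Call a class of finite sequences in $k^H$ \emph{coded} if one formula does this for all its members. The constant sequences $k,\dots,k$ form a coded class. Consider three kinds of operations:
\begin{enumerate}
\item[(a)] replace $(x_i)$ by $(x_i^{w_i})$, where the $w_i\in W$ are arbitrary;
\item[(b)] replace $(x_i)$ by $(x_i^{t^{n_i}})$, where the $n_i\in\Z$ are arbitrary and $t$ is tight on a box containing the supports of all the $x_i$;
\item[(c)] replace $(x_i^{t^{n_i}})$ by $(x_i)$, under the same conditions as in (b).
\end{enumerate}
Applying all operations of one kind to a coded class gives a coded class. For (a), choose $t$ tight on a box containing the supports of all $x_i$ and $w_i$, and put $u=\prod_iw_i^{t^i}$. By \eqref{e:read}, the new $i$th term is $x_i^{zuz^{-1}}$ for any $z\in C_H(t)$ with $n_t(z)=i$. By Lemma \ref{l:ring}, this is expressed by one formula with two new parameters $t$ and $u$. For (b) and (c), one conjugates the $i$th term by $z$ or by $z^{-1}$, where $n_t(z)=n_i$. The new parameters are $t$ and a G\"odel code in $N$ of the sequence $(n_i)$.

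Now let $h\in H$, a sequence $(x_i)$, and integers $n_i$ be given. Apply Lemma \ref{l:tight} to a box containing the supports of all $x_i$ and all $x_i^{h^{n_i}}$. Since $H/W$ is abelian, $h^nt^n\in g^nW$ for every $n$. Hence operations of kinds (b), (a), and (c), in this order, carry out the replacements
$$x_i\ \longmapsto\ x_i^{g^{n_i}}\ \longmapsto\ x_i^{h^{n_i}t^{n_i}}\ \longmapsto\ x_i^{h^{n_i}}.$$
Every element of $H$ has the form $s_1^{e_1}\cdots s_d^{e_d}w$ with $w\in W$. So every finite sequence in $k^H$ is obtained from a constant one by doing this for $h=s_1,\dots,s_d$ and then applying (a). The number and the kinds of these operations do not depend on the sequence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:class}]
Let $v$ be a word with letters $v_1,\dots,v_L$. Then $x=k^v$ if and only if $\phi$ defines, for some $\bar q$, a sequence $x_0,\dots,x_L$ with $x_0=k$, $x_i=x_{i-1}^{v_i}$, and $x_L=x$. So the map $N\to H$, $v\mapsto k^v$, is definable. A word $v$ represents the coset $hC_H(k^H)$ if and only if $k^{v'v}=(k^{v'})^h$ for all words $v'$.
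\end{proof}

\section{Definable quotients resembling $\Z\wr\Z$}

Proposition \ref{p:class} says nothing about the elements that centralize $W$. We deal with them in this section. For $t\in H$ put
$$S_t=\{\,[a,b]\,tct^{-1}c^{-1}\mid a,b,c\in W\,\}.$$
The first assertion of the next lemma is a standard displacement argument; compare \cite{DV}, \cite{BIP}, and the Appendix of \cite{AM}.

\begin{lemma}\label{l:width}
For every $f\in[W,W]$ there is a box $U$ such that $f\in S_t$ whenever $t$ displaces $U$. Every element of $W$ is a product of $d(d+1)/2+2$ commutators, so $W$ is definable without parameters.
\end{lemma}

\begin{proof}
Write $f=[a_0,b_0]\cdots[a_n,b_n]$ with $a_i,b_i\in W$, and let $U$ contain their supports. Put $f_i=[a_i,b_i]\cdots[a_n,b_n]$ and
$$a=\prod_{i=0}^na_i^{t^i},\qquad b=\prod_{i=0}^nb_i^{t^i},\qquad c=\prod_{i=1}^nf_i^{t^i}.$$
Computing separately on each $Ut^i$ gives $[a,b]\,tct^{-1}=fc$. Thus $f\in S_t$, and $f$ is a product of two commutators in $H$.

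The $\Z[H/W]$-module $W/[W,W]$ is generated by the $[s_i,s_j]$, and the augmentation ideal is generated by the $s_i-1$. Also $[s_i,s_j]^n\equiv[s_i^n,s_j]$ modulo $[W,H]$. Hence, modulo $[W,W]$, every element of $W$ has the form $\prod_{i<j}[s_i^{n_{ij}},s_j]\prod_i[w_i,s_i]$ with $w_i\in W$.
\end{proof}

Let $\chi\colon H\to\Z$ be a surjective homomorphism, choose $s\in H$ with $\chi(s)=1$, and put $R=\Z[\tau^{\pm1}]$. The group $W/[W,\ker\chi]$ is a finitely generated $R$-module, on which $h\in H$ acts as $\tau^{\chi(h)}$. Let $B$ be its quotient by its $R$-torsion submodule, and let $\beta\colon W\to B$ be the projection. The module $B$ embeds in a free $R$-module of finite rank. Looking at a nonzero coordinate, we see that
\begin{equation}\label{e:sep}
\text{a nonzero $b\in B$ lies in $(\tau^n-1)B$ for only finitely many $n$.}
\end{equation}

\begin{lemma}\label{l:kernel}
The subgroup $\ker\beta$ is definable.
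\end{lemma}

\begin{proof}
The set
$$X=\{\,f\in W\mid(\forall h\in H)(\exists t\in H)\ f\in S_t\cap S_{ht}\,\}$$
is definable, and contains $[W,W]$ by Lemmas \ref{l:displace} and \ref{l:width}. We have $\beta(S_t)\subset(\tau^{\chi(t)}-1)B$, and one of $|\chi(t)|$, $|\chi(ht)|$ is at least $|\chi(h)|/2$. Hence $X\subset\ker\beta$ by \eqref{e:sep}.

Let $g_1,\dots,g_e$ generate $\ker\chi$ modulo $W$. Let $Y$ be the definable set of all products $[w_1,g_1]\cdots[w_e,g_e]$ with $w_j\in W$. Then $[W,\ker\chi]=Y[W,W]$, so
$$[W,\ker\chi]\subset YX\subset\ker\beta .$$
Choose a nonzero $P=\sum_jc_j\tau^j\in R$ that annihilates the torsion submodule of $W/[W,\ker\chi]$. Since $B$ is torsion-free, an element $f\in W$ lies in $\ker\beta$ if and only if $\prod_j(f^{c_j})^{s^j}\in YX$.
\end{proof}

Put $K_\chi=\{\,h\in\ker\chi\mid\beta([s,h])=0\,\}$. The devices used below to define multiplication by integers and by polynomials are adapted from the study of Baumslag--Solitar groups and wreath products in \cite{Kh,KMS,KMO}.

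\begin{proposition}\label{p:lamp}
If $B\ne0$, then $K_\chi$ is a definable normal subgroup enumerated by a copy of $\Z$.
\end{proposition}

\begin{proof}
The map $\delta(h)=\beta([s,h])$ satisfies $\delta(hh')=\tau^{\chi(h')}\delta(h)+\delta(h')$. So $(\chi,\delta)$ is a homomorphism $H\to\Z\ltimes B$ with kernel $K_\chi$. The group $B$ and the map $\delta$ are definable by Lemma \ref{l:kernel}. So is $\ker\chi$, which is the kernel of the action on $B$. Identify $H/\ker\chi$ with $\Z$. The map $(n,b)\mapsto\tau^nb$ is then definable.

For $r\ne0$, the inclusion $(\tau^n-1)B\subset(\tau^r-1)B$ holds if and only if $r$ divides $n$. Indeed, it implies that $(\tau^n-1)/(\tau^r-1)$ is integral over $R$, hence belongs to $R$. As before, it follows that $H/\ker\chi$ is a copy of the ring $\Z$.

For $n\in\Z$ and $b,c\in B$, we have $c=nb$ if and only if
$$(\tau^{rn}-1)b-(\tau^r-1)c\in(\tau^r-1)^2B\quad\text{for all }r\ge1.$$
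Indeed, this condition says that $nb-c\in(\tau^r-1)B$ for all $r\geq1$, and \eqref{e:sep} applies. So $(n,b)\mapsto nb$ is definable. Next, for $P\in\Z[\tau]$, we have $c=Pb$ if and only if
$$c-P(n)b\in(\tau-n)B\quad\text{for all }n\ge1,$$
because a Laurent polynomial that vanishes at all positive integers is zero. Thus the action of $R$ on $B$ is definable, the elements of $R$ being given by their codes in $\Z$.

Finally, from a word $v$ one can compute $\chi(v)$ and elements $P_a\in R$ such that $\delta(v)=\sum_aP_a\delta(s_a)$. The word $v$ represents $hK_\chi$ if and only if $\chi(v)=\chi(h)$ and $\delta(v)=\delta(h)$, and this relation is now definable.
\end{proof}

Let $Z_\ell$ denote the centralizer of $W_\ell$ in $H_\ell$. It is a normal subgroup of $H_\ell$.

\begin{lemma}\label{l:char}
Suppose that $W_\ell\ne1$ and $Z_\ell\ne1$. Then there is a surjective homomorphism $\chi\colon H\to\Z$ for which $B\ne0$ and:
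\begin{enumerate}
\item the restriction of $\ker\chi$ to $I_\ell$ centralizes $Z_\ell$;
\item no element of $K_\chi$ restricts to a nontrivial element of $Z_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
All maps in this proof are considered on $I_\ell$. By Lemma \ref{l:basic}(1), an element of $Z_\ell$ fixes the endpoints of all orbitals of elements of $W_\ell$. These points accumulate at both ends of $I_\ell$, so the element is trivial near both ends.

Let $\alpha$ be the left end of $I_\ell$, and consider the homomorphism $\lambda(h)=(\alpha)h'^{+}$. Let $\lambda(h)=1$ and $z\in Z_\ell$. For some $g\in H$ the support of $z^g$ is so close to $\alpha$ that $h$ is trivial on it. Then $ghg^{-1}$ commutes with $z$, and so does $h$, since $ghg^{-1}\in hW$. Thus $\ker\lambda$ centralizes $Z_\ell$. It follows that $\ker\lambda$ fixes the orbit $(\gamma)H$ pointwise whenever $\gamma$ is an endpoint of an orbital of an element of $Z_\ell$. In particular $Z_\ell$ does so.

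Since $H$ is finitely generated and fixes no point of $I_\ell$, there is $g\in H$ with $\lambda(g)<1$. Take a nontrivial $z\in Z_\ell$ supported in the interval next to $\alpha$ on which $g$ is affine. Then $z^{g^n}$ has an orbital $(\alpha+\varepsilon_n,\alpha+\rho\varepsilon_n)$, where $\rho>1$ is fixed and $\varepsilon_n\to0$. If $1<\lambda(h)<\rho$, then for large $n$ the point $(\alpha+\varepsilon_n)h$ lies in this orbital, although it is fixed by $Z_\ell$. Hence there is no such $h$, and $\lambda(H)$ is infinite cyclic. Identifying it with $\Z$ gives a homomorphism $\chi$ that satisfies (1).

Let $h\in H$ restrict to a nontrivial $z\in Z_\ell$. Put $\gamma_0=\inf\supp(z)$ and $\gamma_n=(\gamma_0)s^n$. Then $(\gamma_n)g=\gamma_{n+\chi(g)}$ for all $g\in H$, so the points $\gamma_n$ form an $H$-orbit and tend monotonically to the two ends of $I_\ell$. For $w\in H$ trivial near both ends, put
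$$\psi(w)=\sum_n\log\bigl((\gamma_n)w'^{+}\bigr)\,\tau^n\in\mathbb R[\tau^{\pm1}].$$
This is a homomorphism, and $\psi(w^g)=\tau^{\chi(g)}\psi(w)$. As $\mathbb R[\tau^{\pm1}]$ is torsion-free over $R$, the restriction of $\psi$ to $W$ factors through $\beta$. The constant term of $\psi(h)$ is nonzero, so $\psi([s,h])=(1-\tau)\psi(h)\ne0$. Therefore $\beta([s,h])\ne0$, which proves (2) and shows that $B\ne0$.
\end{proof}

\section{Bi-interpretations}\label{s:biint}

In this section we combine the quotients found so far and prove Theorem A.

\begin{lemma}\label{l:inter}
The center $Z(H)$ is the intersection of finitely many normal subgroups, each enumerated by some copy of $\Z$.
\end{lemma}

\begin{proof}
For each commutator $x=[s_a,s_b]$ and each $\ell$ with $x|_{I_\ell}\notin Z_\ell$, choose $k$ as in Lemma \ref{l:coherent}. By Lemma \ref{l:basic}(1), $k$ is not central in $W$. Put $C_H(k^H)$ on our list. For each $\ell$ with $W_\ell\ne1$ and $Z_\ell\ne1$, put on the list the subgroup $K_\chi$ of Lemma \ref{l:char}. All these subgroups contain $Z(H)$, and they are enumerated by Propositions \ref{p:class} and \ref{p:lamp}.

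Let $h$ belong to all of them, and let $W_\ell\ne1$. On $I_\ell$, the element $h$ commutes with all conjugates of each $x=[s_a,s_b]$. If $x|_{I_\ell}\notin Z_\ell$, this is because they are parts of conjugates of $k$. If $1\ne x|_{I_\ell}\in Z_\ell$, it follows from Lemma \ref{l:char}(1). These conjugates generate $W$, so $h|_{I_\ell}\in Z_\ell$. Then $h|_{I_\ell}$ is trivial by Lemma \ref{l:char}(2). By Lemma \ref{l:center}, $h$ is central.
\end{proof}

Among all such representations $Z(H)=K_1\cap\dots\cap K_p$, fix one with the least $p\ge0$. Let $N_i$ be a copy of $\Z$ that enumerates $K_i$, and put $Q_i=H/K_i$. By minimality, no two of the $K_i$ are enumerated by the same copy.

\begin{proposition}\label{p:index}
The groups $Q_i$ are infinite, and the image of $H$ has finite index in $Q_1\times\dots\times Q_p$.
\end{proposition}

\begin{proof}
A definable normal subgroup of finite index is enumerated by every copy of $\Z$. So if some $Q_i$ is finite, then $p=1$. But then the torsion-free group $H/Z(H)$ is trivial, and the least value of $p$ is $0$. Hence all $Q_i$ are infinite.

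Suppose that the index is infinite. Let $j$ be least such that the image of $H$ has infinite index in $Q_1\times\dots\times Q_j$, and put $L=K_1\cap\dots\cap K_{j-1}$. Then $H/L$ has finite index in $Q_1\times\dots\times Q_{j-1}$. The index of the image of $H$ in $H/L\times Q_j$ is the order of $\Gamma=H/LK_j$, so $\Gamma$ is infinite.

For $i<j$, let $L_i$ be the intersection of the $K_r$ with $r<j$ and $r\ne i$. Then $L_i/L$ is the intersection of $H/L$ with the factor $Q_i$, and has finite index in $Q_i$. So it is finitely generated, and $L_1\cdots L_{j-1}$ has finite index in $H$. Hence, for some $i<j$, the image $\Delta$ of $L_i$ in $\Gamma$ is infinite.

Choose finitely many elements that generate $L_i$ modulo $L$, and number the words in these elements computably. The map that sends such a word $v$ to its value in $\Delta$ is definable on $N_j$, because $\Gamma$ is a definable quotient of $Q_j$. It is also definable on $N_i$, because this value is the image of any element of $L_i\cap vK_i=vL$. Therefore the word length in $\Delta$ is definable both as a function $\Delta\to N_i$ and as a function $\Delta\to N_j$. Since $\Delta$ is infinite, it takes every nonnegative value. So the isomorphism $N_i\to N_j$ is definable, and $N_i$ enumerates $K_j$ as well as $K_i$. This is a contradiction.
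\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $Z(H)=1$, and identify $H$ with its image in $Q_1\times\dots\times Q_p$. By Proposition \ref{p:index}, $H$ contains the product of the subgroups $H\cap Q_i$, which are normal and of finite index in the $Q_i$. Let $\Sigma\subset\Z^p$ be the set of tuples of words $(v_1,\dots,v_p)$ such that $(v_1K_1,\dots,v_pK_p)\in H$. Membership in $\Sigma$ depends only on the values of the $v_i$ in the finite groups $Q_i/(H\cap Q_i)$. So $\Sigma$ is a finite union of products of computable sets.

Let $\mathcal N$ be the disjoint union in the statement. The group $H$ is interpreted in $\mathcal N$ on the domain $\Sigma$, with equality given by the $\Pi_i$ and multiplication by concatenation. Conversely, $\mathcal N$ is interpreted in $H$ on the copies $N_i$.

The composite interpretation of $H$ in itself is the evaluation map from $\Sigma\subset N_1\times\dots\times N_p$ onto $H$. It is definable because $N_i$ enumerates $K_i$.

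For the other composite, let $N_i'$ be the copy of $N_i$ inside the group interpreted in $\mathcal N$. For $(v_1,\dots,v_p)\in\Sigma$, the word length of $v_iK_i$ in $Q_i$ is definable in $\mathcal N$ in two ways. It is an element of $N_i'$ by the formula that defines it in $H$, and an element of the $i$th sort by means of $\Pi_i$. It takes every nonnegative value, since $Q_i$ is infinite. So the isomorphism from $N_i'$ onto the $i$th sort is definable in $\mathcal N$.
\end{proof}

If the word problem of $H$ is arithmetical, then every definable subset of $H$ corresponds to an arithmetical set of words, and so every $\Pi_i$ is arithmetical. In this case Theorem A says that $H$ is bi-interpretable with the ring $\Z^p$.

\section{Elementary equivalence}\label{s:elem}

In this section we deduce Theorems B, C, and D. The next proposition adapts Kh\'elif's argument \cite{Kh}, \cite[Section 7]{Nies} to several copies of $\Z$.

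\begin{proposition}\label{p:theta}
Suppose that $H$ has trivial center and arithmetical word problem. Then there is a formula $\theta(x_1,\dots,x_d)$ without parameters, satisfied by $s_1,\dots,s_d$ in $H$, with the following property. If $g_1,\dots,g_d$ satisfy $\theta$ in a finitely generated group $G$, then $s_a\mapsto g_a$ extends to an isomorphism $H\to G$.
\end{proposition}

\begin{proof}
Take formulae that define the subgroups $K_i$, the ordered rings $N_i$, the evaluation maps $e_i\colon N_i\to Q_i$, and the functions $l_i\colon H\to N_i$ giving the word length of $hK_i$. Write their parameters as words in the $s_a$, and replace each $s_a$ by $x_a$. Let $\theta$ state that the resulting formulae define objects of the same kinds, such that:
\begin{enumerate}
\item the $K_i$ are normal subgroups with trivial intersection, and the $N_i$ are discretely ordered rings;
\item $l_i$ is nonnegative and unbounded, and $l_i(gh^{\pm1})\le l_i(g)+l_i(h)$;
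\item $e_i$ is surjective, sends the empty word to $1$, and satisfies $e_i(vs_a^{\pm1})=e_i(v)x_a^{\pm1}$;
\item $e_i(v)=1$ if and only if $v$ satisfies a fixed arithmetical definition of $\Pi_i$;
\item the cosets $e_1(v_1),\dots,e_p(v_p)$ have a common element if and only if $(v_1,\dots,v_p)\in\Sigma$.
\end{enumerate}
In (5), $\Sigma$ is expressed as a finite union of products of arithmetical sets.

Suppose that $\theta(g_1,\dots,g_d)$ holds in a finitely generated group $G$. Choose a positive $\nu\in N_i$ that bounds $l_i$ on a finite generating set of $G$. By (2), every value of $l_i$ is at most $n\nu$ for some standard integer $n$, and some value exceeds $\nu^2$. Hence $\nu$ is standard. So are all values of $l_i$, and as they are unbounded, $N_i\cong\Z$.

The arithmetical formulae in $\theta$ therefore have their usual meaning. By (3), $e_i(v)$ is the value of $v(g_1,\dots,g_d)$ in $G/K_i$. By (3) and (4), $s_a\mapsto g_a$ induces an isomorphism $Q_i\to G/K_i$. By (1) and (5), the product of these isomorphisms maps $H$ onto $G$.
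\end{proof}

For completeness we prove the following obstruction, which is essentially that of \cite{OS}.

\begin{lemma}\label{l:OS}
If $Z(H)\ne1$, then $H$ is neither quasi-finitely axiomatizable nor prime.
\end{lemma}

\begin{proof}
By Lemma \ref{l:center}, choose a central $z$ and $\chi\colon H\to\Z$ with $\chi(z)\ne0$. Form the ultrapowers $H^*$ and $\Z^*$ by a nonprincipal ultrafilter on $\mathbb N$. The subgroup $D=\bigcap_{n\ge1}n\Z^*$ is a $\mathbb Q$-vector space of dimension $2^{\aleph_0}$, hence a direct summand of $\Z^*$. The composite $H^*\to\Z^*\to D$ is bijective on the central subgroup $z^D$, so $D$ is isomorphic to a direct factor of $H^*$.

The ultraproduct of the groups $H\times\Z/q$, over all primes $q$, is isomorphic to $H^*\times D$, hence to $H^*$. So every sentence true in $H$ is true in some $H\times\Z/q$. This group is finitely generated and, unlike $H$, has torsion.

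Let $\nu\in D$ be the class of the sequence $(n!)$. Since $D$ is divisible and $D\cap\Z=0$, there is a homomorphism $\mu\colon\Z^*\to D$ with $\mu(1)=\nu$ and $\mu(D)=0$. Then $h\mapsto hz^{\mu(\chi(h))}$ is an automorphism of $H^*$, whose inverse is given by $-\mu$. Put $f_n(h)=hz^{n!\chi(h)}$. It follows that every formula without parameters that is true of $(s_a)$ in $H$ is true of $(f_n(s_a))$ for infinitely many $n$. If $H$ were prime, some such formula would define the orbit of $(s_a)$ under automorphisms, and these $f_n$ would be surjective. But $\chi(f_n(h))=(1+n!\chi(z))\chi(h)$, so $f_n$ is not surjective for $n\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $Z(H)=1$, then $H$ is the only finitely generated model of $\exists\bar x\,\theta(\bar x)$. Moreover $\theta$ defines the orbit of a generating tuple under automorphisms. Hence the orbit of every tuple is definable without parameters, and the countable group $H$ is prime. The converses are Lemma \ref{l:OS}.
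\end{proof}

\begin{proof}[Proof of Theorem C]
By \cite{O83}, any two groups that satisfy $G\times\Z\cong H\times\Z$ are elementarily equivalent. Conversely, let $G\equiv H$ be finitely generated. If $H$ is abelian, then $G\cong H$. Otherwise, by Lemma \ref{l:center}, Proposition \ref{p:theta} applies to $\bar H=H/Z(H)$. Let $\theta$ be the resulting formula, and put $\bar G=G/Z(G)$.

By Lemma \ref{l:width}, the same formula defines the derived subgroups of $H$ and $G$. So $Z(G)\cap[G,G]=1$, and $G$ is the fiber product of $\bar G$ and $G^\ab$ over $\bar G^\ab$. There is an exact sequence
\begin{equation}\label{e:ext}
0\to Z(G)\to G^\ab\to\bar G^\ab\to0,
\end{equation}
and the same statements hold for $H$. In particular $Z(G)$ is finitely generated. It is elementarily equivalent to $Z(H)\cong\Z^c$, so $Z(G)\cong\Z^c$.

Let $A$ be the torsion subgroup of $\bar H^\ab$, and let $n=|A|$. An abelian extension of $\bar H^\ab$ by a free abelian group $Z$ of finite rank is determined, up to equivalence, by the homomorphism $A\to Z/nZ$ that sends $a$ to $n$ times any lift of $a$. Let $\epsilon_H$ be this homomorphism for $H^\ab$. We have $\bar G\cong\bar H$ by Proposition \ref{p:theta}, so \eqref{e:ext} has an analogous invariant $\epsilon_G$.

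Choose a basis $\bar z=(z_1,\dots,z_c)$ of $Z(H)$. For each $a\in A$, choose a word $v_a$ representing $a$ and a word $u_a$ with $v_a(\bar s)^n\in u_a(\bar z)W$. The following statement is first-order and true in $H$: there are tuples $\bar x$ and $\bar z$ such that $\bar x$ satisfies $\theta$ in the quotient by the center, $\bar z$ is central and gives a basis of the center modulo $n$th powers, and $v_a(\bar x)^n$ equals $u_a(\bar z)$ modulo the derived subgroup for all $a\in A$. So it is true in $G$. This gives isomorphisms
$$\alpha\colon\bar H\to\bar G\qquad\text{and}\qquad\gamma\colon Z(H)/nZ(H)\to Z(G)/nZ(G)$$
that carry $\epsilon_H$ to $\epsilon_G$.

Now pass to $H\times\Z$ and $G\times\Z$. The quotients by the centers do not change. Each center acquires a summand $\Z$, in which $\epsilon_H$ and $\epsilon_G$ have zero component. Fix bases of the centers, and extend $\gamma$ to the new summand as multiplication by $(\det\gamma)^{-1}$. The extended matrix lies in $\mathrm{SL}_{c+1}(\Z/n)$, so it lifts to $\mathrm{SL}_{c+1}(\Z)$. Hence there is an isomorphism $H^\ab\times\Z\to G^\ab\times\Z$ that induces the same map $\bar H^\ab\to\bar G^\ab$ as $\alpha$. Together with $\alpha$ it gives an isomorphism of the fiber products, that is, $H\times\Z\cong G\times\Z$.

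Finally, $G$ is determined up to isomorphism by $\bar H$ and a homomorphism $A\to(\Z/n)^c$, and there are finitely many such homomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem D]
Suppose that the three conditions hold. The product of the subgroups $H\cap Q_i$ has finite index in $H$, so $p=1$. Since $\Pi_1$ is arithmetical, Theorem A gives the bi-interpretation.

Conversely, let $H$ be bi-interpretable with $\Z$. Then its word problem is arithmetical and its cyclic subgroups are definable. It is quasi-finitely axiomatizable by \cite{Kh}, so $Z(H)=1$ by Lemma \ref{l:OS}. By Lemma \ref{l:center}, we may discard the intervals $I_i$ with $W_i=1$ without changing the group. Suppose that a subgroup of finite index is a direct product $X\times Y$ of nontrivial groups.

We claim that $X$ and $Y$ do not both act nontrivially on any $I_i$. Suppose that they do. Some element of one of them, say $x\in X$, has slope different from $1$ at the left end of $I_i$. Take $y\in Y$ nontrivial on $I_i$. If an orbital of $y$ had an endpoint in $I_i$, then $x$ would fix the $(X\times Y)$-orbit of that point pointwise. This is impossible, as the orbit accumulates at the left end. So $I_i$ is an orbital of $y$, and $X|_{I_i}$ is cyclic by Lemma \ref{l:basic}(3). Then $x|_{I_i}$ commutes with a subgroup of finite index in $H_i$. It is central in $H_i$ by Lemma \ref{l:basic}(2), contrary to Lemma \ref{l:center}.

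Let $H_X$ be the restriction of $H$ to the intervals on which $X$ acts nontrivially, and $H_Y$ the restriction to the others. By the claim, $H\le H_X\times H_Y$ with $X\le H_X$ and $Y\le H_Y$. As $H$ is a finite union of cosets of $X\times Y$, it is definable in the disjoint union of the structures $(H_X,X)$ and $(H_Y,Y)$. By the Feferman--Vaught theorem \cite[Section 9.6]{Hod}, every definable subset of $H$ is then a finite union of products of a subset of $H_X$ and a subset of $H_Y$. For nontrivial $x\in X$ and $y\in Y$, the cyclic subgroup $\langle xy\rangle$ is not such a union. This is a contradiction.
\end{proof}

By the claim in this proof, the hypotheses of Theorem D hold for every nonabelian finitely generated subgroup of $F$ that fixes no point of $(0,1)$.

\section{Open questions}

We end with two questions that our method leaves open. For groups of piecewise projective homeomorphisms of the line, only the second derived subgroup need be compactly supported, whereas the proof of Lemma \ref{l:seq} uses that $H/W$ is abelian.

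\begin{question}
Let $G$ be a finitely generated group of piecewise projective homeomorphisms of the line with solvable word problem. Are there, up to isomorphism, only finitely many finitely generated groups elementarily equivalent to $G$?
\end{question}

Thompson's group $T$ contains nonabelian free groups. By the solution of Tarski's problem, these are elementarily equivalent to infinitely many finitely generated groups.

\begin{question}
Which finitely generated subgroups of $T$ are quasi-finitely axiomatizable?
\end{question}

\section{Appendix}

Here we give the two examples mentioned in the Introduction.

\begin{proposition}
The group $F$ has two finitely generated subgroups that are elementarily equivalent and not isomorphic.
\end{proposition}

\begin{proof}
The group $(\Z\wr\Z)\times\Z=(R\rtimes\langle\tau\rangle)\times\Z$ embeds in $F\times F$, hence in $F$. Let $\mathfrak a$ be the ideal $(5,\tau-1)$ of $R$. On $\mathfrak a$, the derivative $P'(1)$ modulo $5$ is invariant under multiplication of $P$ by $\tau$. So for $e=1,2$ the set
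$$G_e=\{\,(P,\tau^j,r)\mid P\in\mathfrak a,\ r\equiv eP'(1)\bmod5\,\}$$
is a subgroup of finite index. Its center is generated by $(0,1,5)$, and the quotient by the center is $\bar G=\mathfrak a\rtimes\langle\tau\rangle$. The map $P\mapsto(P(1)/5,P'(1))$ identifies $\mathfrak a/(\tau-1)\mathfrak a$ with $\Z\times\Z/5$. Thus the torsion subgroup $A$ of $\bar G^\ab$ has order $5$ and is generated by $\tau-1$. The invariant $\epsilon_{G_e}$ sends this generator to $e$ times the generator of the center. By the proof of Theorem C, $G_1\times\Z\cong G_2\times\Z$, so $G_1\equiv G_2$.

Every automorphism of $\bar G$ preserves $\mathfrak a$, which is the centralizer of the derived subgroup. The substitution $\tau\mapsto\tau^{-1}$ is an automorphism that acts on $A$ as $-1$. After composing with it if necessary, an automorphism is $R$-linear on $\mathfrak a$. It is then multiplication by a unit $\pm\tau^j$, because $R$ is integrally closed. So all automorphisms act on $A$ as $\pm1$. An isomorphism $G_1\to G_2$ would also act as $\pm1$ on the center, giving $2\equiv\pm1\pmod5$.
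\end{proof}

The second example is a zero-one law argument in the spirit of \cite{Osin}.

\begin{proposition}
There are $2^{\aleph_0}$ pairwise nonisomorphic, elementarily equivalent $3$-generated subgroups of $\PL$ with trivial center.
\end{proposition}

\begin{proof}
Choose $b\in F$ with support $(0,1/4)$. For $\xi\in(0,1/2)$, let $b_\xi$ be the translate of $b$ supported in $(\xi,\xi+1/4)$, and let $G_\xi=\langle F,b_\xi\rangle$. Its center is trivial by Lemma \ref{l:center}. If $\xi'-\xi$ is a dyadic rational, then some element of $F$ acts on $[\xi,\xi+1/4]$ as the translation by $\xi'-\xi$, and so $G_\xi=G_{\xi'}$.

For each word, the set of $\xi$ for which it is trivial in $G_\xi$ is Borel. Hence so is the set of $\xi$ for which a given sentence holds in $G_\xi$. The latter set is invariant under dyadic translations within $(0,1/2)$, so it is null or conull. Thus almost all $G_\xi$ have the same theory.

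On the other hand, $\xi$ is the supremum of the numbers $\eta$ such that $b_\xi$ commutes with all elements of $F$ supported in $(0,\eta)$. So $\xi$ is determined by the relations between $b_\xi$ and the two standard generators of $F$. A countable group has only countably many generating triples, so each isomorphism type occurs for only countably many $\xi$.
\end{proof}

\end{document}
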